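# Blocks of random matrices and pseudomatrices by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenczewski proved that the blocks of a random pseudomatrix converge in joint moments to the matricially free Gaussian operators, and that the symmetric blocks of a Gaussian random matrix converge to their symmetrizations. We prove both statements by a single induction on the length of a word. The proof uses no partitions, graph enumeration, Wick formula, concentration inequality or earlier limit theorem. It also covers non-Gaussian entries and gives a rate of convergence.

## 1. Introduction

The main theorem of [L2] has two halves. Theorems 7.1 and 7.2 there identify the limit of the blocks and block units of a random pseudomatrix. Theorem 9.1 identifies the limit of the symmetric blocks of a Gaussian matrix. The asymptotic independence statements (i)–(vi) in the introduction of [L2] are derived from these limits.

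**Earlier proofs.** For pseudomatrices, the only proof I know is the original one, which has three stages. The argument of [L1, Lemma 6.1] discards all partitions except non-crossing pairings. The indices compatible with each coloured pairing are then counted. A further induction matches the resulting sums with moments on a Fock space.

The random matrix half goes back in substance to Wigner [W], Voiculescu [V] and Shlyakhtenko [S]. Dykema [D] treated non-Gaussian entries. The main routes are the following.

- One expands a trace over pairings or closed walks and determines which terms survive, as in [V, D, L2].
- One takes asymptotic freeness from diagonal matrices as known and cuts by projections [L3]; see also the sketch in [L4, Theorem 3.2]. This reduction is short, but it rests on Voiculescu's theorem.
- For Gaussian entries, one uses integration by parts together with a variance estimate (see [AGZ]), or interpolation [BBvH].

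These arguments concern classical random entries and do not give the pseudomatrix half.

**What is new.** The contribution is a short common proof of both halves, directly from the definitions. It is contained in Sections 3 and 4.

We let a block act on products of centred functions of the entries, and we scale a product of $k$ factors by $n^{k/2}$. One multiplication then produces at most $n$ terms with coefficient $1/n$, and boundedly many terms with bounded coefficients. This one formula does two jobs. It controls all errors by the triangle inequality, and its leading terms are the limiting creation and annihilation operators. No formula for the moments is needed on either side of the limit.

The same proof allows non-Gaussian entries and blocks of size $o(n)$. It also applies to each diagonal state before averaging.

**Related ideas.** Splitting an operator into raising and lowering parts is the quantum decomposition method; see Hora and Obata [HO]. That a Wigner matrix approximately extends or shortens a path underlies the non-backtracking expansions of Feldheim and Sodin [FS] and the tree approximation of Jones and Pesenti [JP]. Those works control errors through the combinatorics of diagrams. Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] let a Gaussian matrix act on polynomial vectors and use the canonical commutation relations to prove norm bounds. Here the bound on coefficients replaces both diagram estimates and commutation relations.

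## 2. Definitions and statement

Fix $r$ and numbers $u_{pq}\ge0$. Partition $[n]=\{1,\dots,n\}$ into nonempty sets $N_1,\dots,N_r$ of sizes $n_p$, with $n_p/n\to d_p\ge0$. Put
$$b_{pq}=d_pu_{pq},\qquad \varepsilon_n=n^{-1/2}+\max_p|n_p/n-d_p|.$$
The *colour* of $i\in N_p$ is $\bar i=p$. We set $\bar0=0$ and apply the bar entrywise to pairs and words. The indicator of a statement is written $\chi(\cdot)$.

Fix a set $J\subseteq[r]^2$ containing the diagonal, and let $J_n=\{e\in[n]^2:\bar e\in J\}$. Square arrays have $J=[r]^2$. Other choices give, for instance, block-triangular arrays.

### Paths and the limit operators

Read a pair $(i,j)$ as a step from $j$ to $i$. A *path with root* $o\in[n]$ is a word $\gamma=e_k\cdots e_1$ in $J_n$, with $k\ge0$, such that $e_1$ starts at $o$ and each later step starts where the previous one ends. We also allow the root $0$, which means that the first step is an arbitrary loop $(i,i)$.

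The empty path $\emptyset$ ends at its root. If $k\ge1$, the *last step* is $e_k$, and $\gamma^-=e_{k-1}\cdots e_1$. *Colour paths* are defined in the same way with steps in $J$.

For $\rho\in\{0,\dots,r\}$, let $\mathcal F_\rho$ be the Hilbert space whose orthonormal basis consists of the colour paths with root $\rho$. Let $\Psi_\rho$ be the vector state of its empty path $\emptyset_\rho$. For $f\in J$, define:

- $\ell_fw=fw$ if $fw$ is a path, and $\ell_fw=0$ otherwise;
- $\omega_f=\sqrt{b_f}\,(\ell_f+\ell_f^*)$;
- $t_f$, the projection onto the paths $w$ such that $fw$ is a path or $w$ has last step $f$.

Let $P_p$ project onto the paths ending at $p$. For square arrays, put
$$E_{pq}=\{(p,q),(q,p)\},\qquad \widehat\omega_{pq}=\sum_{f\in E_{pq}}\omega_f.$$
The set $E_{pp}$ has one element.

These are the operators of [L2]. The space $\mathcal F_0$ is the Fock space $\mathcal F$ used there, with tensors written as words. On it, $\omega_f$ and $t_f$ are the matricially free Gaussian operators $\zeta_f$ and their units. For $q\ge1$, the map $w\mapsto w\otimes e_{q,q}$ identifies $\mathcal F_q$ with a subspace of $\mathcal F$. It carries $\omega_f$ and $t_f$ to the truncated operators and units, and $\Psi_q$ to the state $\psi_q$.

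### Random matrices

Here $J=[r]^2$. Let $Y=(y_{ij}/\sqrt n)$ be Hermitian, with the $y_{ij}$, $i\le j$, independent. Assume
$$\mathbb Ey_e=0,\qquad \mathbb E|y_e|^2=u_{\bar e},\qquad \mathbb E|y_e|^s\le M_s\quad(s\ge1),$$
where $M_s$ does not depend on $n$ or $e$. The last condition is automatic for Gaussian entries.

Let $D_p$ be the coordinate projection for $N_p$. The *symmetric blocks* and the states are
$$T_{pq}=\sum_{(s,t)\in E_{pq}}D_sYD_t,\qquad \varphi_o(A)=\mathbb EA_{oo}\quad(o\in[n]).$$

### Pseudomatrices

For each $n\ge2$, let $\mathcal A$ be a unital algebra containing elements $X_e$ and commuting idempotents $1_e$, for $e\in J_n$, with $1_eX_e=X_e1_e=X_e$. Let $\mathcal A_e$ be the span of $1_e,X_e,X_e^2,\dots$. Let $\varphi_e$ be states on $\mathcal A$ with $\varphi_e(1_e)=1$. Positivity will not be used.

There are two settings, with the following normalizations from [L2, §3].

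- *Tracial:* $\varphi_{ij}=\varphi_j$, and $\varphi_o(1_{ij})=\chi(j=o)$. The diagonal states are the $\varphi_o$ with $o\in[n]$.
- *Standard:* $\varphi_{jj}=\varphi_0$ for all $j$, and $\varphi_0(1_{ij})=\chi(i=j)$. The only diagonal state is $\varphi_0$.

In both settings, $\varphi_o(1_e)=\chi(e\text{ is a path with root }o)$.

*Matricial freeness* means that the following hold for every diagonal state $\varphi$, every $a\in\mathcal A$, every $k\ge1$, and all $a_h\in\mathcal A_{e_h}\cap\ker\varphi_{e_h}$ with consecutive $e_h$ distinct.

**(M1)** $\varphi(a_k\cdots a_1)=0$.

**(M2)** For $e\ne e_k$, the number $\varphi(a1_ea_k\cdots a_1)$ equals $\varphi(aa_k\cdots a_1)$ if each step of $ee_k\cdots e_1$ starts where the previous one ends. Otherwise it is $0$.

**(M3)** $\varphi(zaz')=\varphi(z)\varphi(a)\varphi(z')$ for $z,z'$ in the unital algebra generated by the $1_e$.

Assume matricial freeness, and assume that $x_e=\sqrt n\,X_e$ satisfies
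$$\varphi_e(x_e)=0,\qquad \varphi_e(x_e^2)=u_{\bar e},\qquad |\varphi_e(x_e^s)|\le M_s.$$
These are assumptions (A1)–(A4) of [L2].

The *blocks* are $S_f=\sum_{\bar e=f}X_e$. With $\pi=1_{11}1_{22}$, the *block units* of [L2, §6] are
$$\mathbf 1_{qq}=\pi+\sum_{j\in N_q}(1_{jj}-\pi),$$
$$\mathbf 1_{pq}=\sum_{j\in N_q}(1_{jj}-\pi)+\sum_{i\in N_p,\ j\in N_q}(1_{ij}-1_{jj}+\pi)\qquad(p\ne q).$$
Any occurrence of $\pi$ may be replaced by another product $1_{ii}1_{jj}$ with $i\ne j$ without affecting the proof.

### The theorem

**Theorem.** *Let $W$ be a fixed word of one of two kinds:*

*(a) a word in the $T_{pq}$ and $D_p$, for random matrices;*

*(b) a word in the $S_f$ and $\mathbf 1_f$, for pseudomatrices in either setting.*

*Obtain $W^\infty$ by the substitutions*
$$T_{pq}\mapsto\widehat\omega_{pq},\qquad D_p\mapsto P_p,\qquad S_f\mapsto\omega_f,\qquad \mathbf 1_f\mapsto t_f.$$
*Then, uniformly over the diagonal states $\varphi_o$,*
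$$\varphi_o(W)=\Psi_{\bar o}(W^\infty)+O(\varepsilon_n).$$

By averaging, the partial traces $n_q^{-1}\sum_{o\in N_q}\varphi_o$ have limit $\Psi_q$, and the trace $n^{-1}\sum_{o\in[n]}\varphi_o$ has limit $\sum_qd_q\Psi_q$. This gives Theorem 7.1, Corollary 7.1 and Theorem 9.1 of [L2]. The case $o=0$ is Theorem 7.2.

In the proof we fix $o$, and all paths in $[n]$ have root $o$. Implied constants may depend on the $u_{pq}$, the $M_s$, and the lengths and degrees involved. They never depend on $n$ or on the indices.

## 3. Proof for random matrices

### Step 1. One multiplication

We define *factors* on each edge $\{i,j\}$, loops included. The factors of degree $1$ are $y_{ij}$ and $y_{ji}$. If $y$ is one of these and $a$ is a factor of degree $s$ on the same edge, write
$$ya=c+a',\qquad c=\mathbb E(ya),\tag{1}$$
and call $a'$ a factor of degree $s+1$. Every factor is centred. By induction, factors of a given degree are polynomials in $y_{ij},y_{ji}$ with bounded degree and bounded coefficients. Hence $c=O(1)$.

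Let $\xi_1,\dots,\xi_n$ be the standard basis of $\mathbb C^n$. An *atom* is a random vector
$$v=n^{k/2}a_k\cdots a_1\,\xi_j,$$
where $k\ge0$, $j\in[n]$, and the $a_h$ are factors on distinct edges. Its degree is the sum of their degrees, so it is at least $k$.

Put $\Phi(v)=\mathbb E\langle v,\xi_o\rangle$. By independence, $\Phi$ vanishes on atoms with $k\ge1$. Thus $|\Phi(v)|\le1$ for every atom.

For an atom $v$ as above,
$$T_{pq}v=\sum_{i:\ (\bar i,\bar j)\in E_{pq}}n^{(k-1)/2}\,y_{ij}\,a_k\cdots a_1\,\xi_i.$$
The term indexed by $i$ has the form
$$
\begin{cases}
n^{-1}\cdot\text{atom},&\text{if no }a_h\text{ is on }\{i,j\},\\[2pt]
c\cdot\text{atom}+n^{-1/2}\cdot\text{atom},&\text{if some }a_h\text{ is on }\{i,j\}.
\end{cases}\tag{2}
$$
In the first line, $y_{ij}$ becomes a new factor. The second line is (1) applied to $y_{ij}a_h$: in one atom $a_h$ is deleted, and in the other it is replaced by $a_h'$.

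The first case occurs at most $n$ times and the second at most $k$ times. So $T_{pq}v$ is a combination of atoms whose coefficients have absolute sum $O(1)$, and the degree rises by at most one. Also $D_pv$ is $v$ or $0$. Iterating, we obtain
$$\Phi(Wv)=O(1)\quad\text{for each fixed word }W\text{ and all atoms }v\text{ of bounded degree.}\tag{3}$$

Call a combination of atoms of bounded degree a *remainder* if its coefficients have absolute sum $O(n^{-1/2})$. By (3), every remainder $z$ satisfies $\Phi(Wz)=O(n^{-1/2})$.

### Step 2. The same formula along a path

Call a path *good* if it visits no vertex twice. For a good path $\gamma=e_k\cdots e_1$ ending at $j$, define the atom
$$v_\gamma=n^{k/2}y_{e_k}\cdots y_{e_1}\,\xi_j.$$
No edge of $\gamma$ other than the last contains $j$. For $v=v_\gamma$, the terms in (2) are therefore as follows.

- If $i$ is not on $\gamma$, the term is $n^{-1}v_{(i,j)\gamma}$.
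- If $i$ is the vertex preceding $j$, then $c=\mathbb E|y_{ij}|^2=u_{\bar e_k}$. The term is $u_{\bar e_k}v_{\gamma^-}+n^{-1/2}\cdot\text{atom}$.
- There are at most $k+1$ other values of $i$. Each gives $n^{-1}\cdot\text{atom}$.

Hence
$$T_{pq}v_\gamma=\sum_{f\in E_{pq}}R_f(\gamma)+\text{remainder},\tag{4}$$
where
$$R_f(\gamma)=\frac1n\sum_{\substack{e:\ \bar e=f\\ e\gamma\text{ good}}}v_{e\gamma}\;+\;u_f\,\chi(\bar e_k=f)\,v_{\gamma^-}.\tag{5}$$
The last term is absent when $k=0$.

For $f=(p,q)$, the sum in (5) has $n_p+O(1)$ terms if $f\bar\gamma$ is a path, since at most $k+1$ vertices are excluded. Otherwise it has no terms.

### Step 3. The induction

Obtain $\widetilde W$ from $W^\infty$ by replacing each $\omega_{pq}$, including those inside $\widehat\omega$, with
$$\widetilde\omega_{pq}=d_p\ell_{pq}+u_{pq}\ell_{pq}^*.$$
Then $\Psi_\rho(\widetilde W)=\Psi_\rho(W^\infty)$. Indeed, the projections $P_p$ and $t_f$ fix or kill each path. After expansion, a monomial with nonzero expectation must therefore contain each $\ell_f$ as often as $\ell_f^*$, say $m_f$ times. Its coefficient in both expansions is $\prod_fb_f^{m_f}$.

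We claim that for every word $W$ and every $k$, uniformly over good paths $\gamma$ of length $k$,
$$\Phi(Wv_\gamma)=\langle\widetilde W\bar\gamma,\emptyset\rangle+O(\varepsilon_n).\tag{6}$$

We induct on the length of $W$, for all $k$ at once. For the empty word, $\Phi(v_\gamma)$ and $\langle\bar\gamma,\emptyset\rangle$ both equal $\chi(k=0)$.

Suppose (6) holds for $W$, and apply it to each term of (5). Every path in the sum has colour $f\bar\gamma$. If this is a path, the coefficients in the sum add up to $d_p+O(\varepsilon_n)$. Thus
$$\Phi(WR_f(\gamma))=\langle\widetilde W\,\widetilde\omega_f\,\bar\gamma,\emptyset\rangle+O(\varepsilon_n).$$
Together with (3) and (4), this proves (6) for $WT_{pq}$. It also holds for $WD_p$, because $D_p$ multiplies $v_\gamma$ by the same scalar, $0$ or $1$, by which $P_p$ multiplies $\bar\gamma$. This proves the claim.

Take $\gamma=\emptyset$. Since $\Phi(Wv_\emptyset)=\varphi_o(W)$, part (a) follows. ∎

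## 4. Proof for pseudomatrices

We supply the inputs of Step 3 for this model.

Let $\mathcal A$ act by left multiplication on its quotient by the left ideal
$$\{z:\ \varphi_o(az)=0\text{ for all }a\in\mathcal A\}.$$
Let $\Phi$ be the functional on the quotient induced by $\varphi_o$.

Define factors on $e$ as before. Start from $x_e$, and replace (1) by
$$x_ea=c\,1_e+a',\qquad c=\varphi_e(x_ea).$$
They lie in $\mathcal A_e\cap\ker\varphi_e$, and again $c=O(1)$.

Now call a path *good* if no two consecutive steps are equal. An *atom over* a good path $\gamma=e_k\cdots e_1$ is the class of
$$v=n^{k/2}a_k\cdots a_1,$$
where $a_h$ is a factor on $e_h$. Let $v_\gamma$ be the atom with $a_h=x_{e_h}$ for all $h$; thus $v_\emptyset$ is the class of $1$. By (M1), $\Phi(v)=\chi(k=0)$.

**Units.** For an atom $v$ over $\gamma$,
$$1_ev=\chi(e=e_k\text{ or }e\gamma\text{ is a path})\,v.\tag{7}$$
For $k=0$, this follows from (M3) and the normalization. For $e=e_k$, it holds because $1_ea_k=a_k$. In every other case it is (M2).

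Suppose $\gamma$ ends at $h$. By (7), $1_{jj}$ multiplies $v$ by $\chi(h=j)+\chi(h=0)$. For $i\ne j$, the unit $1_{ij}$ multiplies it by $\chi(h=j)+\chi(e_k=(i,j))$. Hence $\pi$ multiplies it by $\chi(h=0)$, and
$$\mathbf 1_{qq}v=\big(\chi(\bar h=q)+\chi(h=0)\big)v,$$
$$\mathbf 1_{pq}v=\big(\chi(\bar h=q)+\chi(\bar e_k=(p,q))\big)v\qquad(p\ne q).$$
So $\mathbf 1_f$ multiplies $v$ by the same scalar, $0$ or $1$, by which $t_f$ multiplies $\bar\gamma$.

**Blocks.** Since $X_e=n^{-1/2}x_e1_e$, formula (7) gives
$$
X_ev=\begin{cases}
n^{-1}\cdot(\text{atom over }e\gamma),&\text{if }e\gamma\text{ is a good path},\\[2pt]
c\cdot(\text{atom over }\gamma^-)+n^{-1/2}\cdot(\text{atom over }\gamma),&\text{if }e=e_k,\\[2pt]
0,&\text{otherwise.}
\end{cases}
$$
In the middle line we split $x_ea_k=c1_e+a_k'$. The unit $1_e$ then disappears by (7), because $e\gamma^-=\gamma$ is a path.

The first case occurs for at most $n$ steps $e$, and the second for at most one. Thus (3) holds for words in blocks and block units.

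For $v=v_\gamma$, the atoms over $e\gamma$ and $\gamma^-$ are $v_{e\gamma}$ and $v_{\gamma^-}$, and $c=u_{\bar e_k}$. Summing over $\bar e=f$ gives
$$S_fv_\gamma=R_f(\gamma)+\text{remainder},\tag{4'}$$
with $R_f$ as in (5).

Finally, let $f=(p,q)$. If $f\bar\gamma$ is a path, then $\gamma$ has exactly $n_p$ one-step extensions of colour $f\bar\gamma$. This includes the case of the empty path with root $0$. At most one of these extensions is not good. If $f\bar\gamma$ is not a path, there are no such extensions.

Step 3 now applies word for word, with $S_f$, $\mathbf 1_f$ and (4′) in place of $T_{pq}$, $D_p$ and (4). This proves part (b). ∎

## 5. The asymptotic independence statements

The proof of the theorem is complete. We now derive the consequences listed in the introduction of [L2]. A property holds *asymptotically* if the limit operators have it. Partial traces of pseudomatrices are taken in the tracial setting.

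For $E\subseteq J$, let $\mathcal B_E$ be the unital algebra generated by $\ell_f,\ell_f^*,t_f$ for $f\in E$, acting on $\bigoplus_\rho\mathcal F_\rho$. Let $w$ be a colour path ending at $h$ that is empty or has its last step outside $E$. Consider the paths $w'$ with root $h$ and all steps in $E$. The map $w'\mapsto w'w$ intertwines the generators of $\mathcal B_E$. Hence, for $a\in\mathcal B_E$,
$$aw=\Psi_h(a)\,w+(\text{a combination of paths with last step in }E).\tag{8}$$
Applying (8) successively gives the following.

**Lemma.** *Let $a_i\in\mathcal B_{E_i}$ for $1\le i\le m$, with consecutive $E_i$ disjoint. Suppose $\Psi_h(a_i)=0$ for all $i$ and all $h\in[r]\cup\{\rho\}$. Then $a_m\cdots a_1\emptyset_\rho$ is a combination of paths with last step in $E_m$. In particular, $\Psi_\rho(a_m\cdots a_1)=0$.*

Write $\sigma_p=\sum_{q:(p,q)\in J}\omega_{pq}$ for the limit of the $p$-th row sum of blocks.

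**(i)** *If $J=[r]^2$ and $u_{pq}=u_p$, the row sums are asymptotically free under $\varphi_0$.*

Record a path by the colours at which its steps end. Each $\mathcal F_\rho$ then has as its basis all words in $[r]$, and $\sigma_p=\sqrt{d_pu_p}\,(L_p+L_p^*)$, where $L_p$ prefixes the letter $p$. So the joint distribution of the $\sigma_p$ does not depend on $\rho$. The lemma, with the $E_i$ taken to be rows of $J$, gives freeness. This also proves freeness under the partial traces and the trace. ∎

**(ii)** *If $J=\{(p,q):p\ge q\}$ and $u_{pq}=u_p$, the row sums are asymptotically monotone independent under $\varphi_0$.*

Let $a$ be a polynomial in $\sigma_p$. From each root $h<p$, including $0$, there is exactly one path of each length with all steps in row $p$. Hence $\Psi_h(a)=\Psi_0(a)$.

Let $Q$ project onto the paths ending at some $h<p$. By (8), $QaQ=\Psi_0(a)Q$. Also $Q\emptyset_0=\emptyset_0$, and $\sigma_s=Q\sigma_sQ$ for $s<p$. So in a moment of positive powers of the row sums, a power of $\sigma_p$ whose neighbours have smaller indices can be replaced by its expectation. This is monotone independence. ∎

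**(iii)** *If $J$ is the diagonal, the blocks are asymptotically boolean independent under $\varphi_0$.*

Let $Q$ project onto $\emptyset_0$. On $\mathcal F_0$ we have $\omega_{ss}\omega_{pp}=\omega_{ss}Q\omega_{pp}$ for $s\ne p$. So alternating moments of positive powers factor. ∎

**(iv)** *The blocks are asymptotically matricially free under the partial traces.*

The projections $t_f$ commute, and $t_f$ is a unit for $\omega_f$. The algebra generated by $\omega_{pq}$ and $t_{pq}$ kills $\emptyset_h$ for $h\in[r]\setminus\{q\}$. So for $\rho\in[r]$, its $\Psi_q$-centred elements satisfy the hypothesis of the lemma. Taking $E_i=\{f_i\}$ gives (M1).

The lemma also shows that, for $f\ne f_m$, the projection $t_f$ fixes $a_m\cdots a_1\emptyset_\rho$ if $f$ starts where $f_m$ ends, and kills it otherwise. Since $a_i=a_it_{f_i}$, an earlier mismatch makes this vector zero. This gives (M2). Finally, (M3) holds because $\emptyset_\rho$ is a common eigenvector of the projections $t_f$. ∎

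**(v) and (vi).** Let $J=[r]^2$ and $u_{pq}=u_{qp}$. By the theorem, the symmetric pseudomatrix blocks $\sum_{f\in E_{pq}}S_f$ and the random blocks $T_{pq}$ have the same joint limit $(\widehat\omega_{pq})$ under the partial traces. On $\mathcal F_1\oplus\dots\oplus\mathcal F_r$, the limit units are
$$\widehat t_{pq}=t_{pq}+t_{qp}-t_{pq}t_{qp}=\sum_{s\in\{p,q\}}P_s.$$

In [L2] this limit is called symmetrically matricially free. The definition printed there needs two corrections.

First, Definition 8.1 would require $\Psi_1(\widehat\omega_{12}\widehat t_{11}\widehat\omega_{12})=b_{21}$, whereas this moment is $0$. Lenczewski issued an erratum to that definition in the appendix of [L3].

Second, $a=\widehat\omega_{12}^{\,2}-b_{12}\widehat t_{12}$ has $\Psi_2(a)=0$ but $\Psi_1(a)=(d_2-d_1)u_{12}$. So in general one must centre in both states.

The correct relations are as follows. Let $\mathcal C_{pq}$ be the algebra of polynomials in $\widehat\omega_{pq}$ with unit $\widehat t_{pq}$. Let $a_i\in\mathcal C_{p_iq_i}$ for $1\le i\le m$, and let $\rho\in[r]$.

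1. *If consecutive sets $\{p_i,q_i\}$ differ and $\Psi_{p_i}(a_i)=\Psi_{q_i}(a_i)=0$ for all $i$, then $\Psi_\rho(a_m\cdots a_1)=0$. When $(b_{pq})$ is symmetric, the two centring conditions are equivalent.*

2. *Suppose each $a_i$ is an even or an odd polynomial. Put $h_0=\rho$. As long as $h_{i-1}\in\{p_i,q_i\}$, put $h_i=h_{i-1}$ for even $a_i$ and $h_i=p_i+q_i-h_{i-1}$ for odd $a_i$. Then $\widehat t_{pq}$ fixes $a_m\cdots a_1\emptyset_\rho$ if $h_m$ is defined and belongs to $\{p,q\}$, and kills it otherwise.*

3. *The units $\widehat t_{pq}$ satisfy (M3).*

To prove these, note that $\mathcal C_{pq}$ kills all paths ending outside $\{p,q\}$. So the lemma applies with $E_i=E_{p_iq_i}$ and gives the vanishing in 1. If $b_{pq}=b_{qp}$, exchanging $p$ and $q$ shows that $\Psi_p=\Psi_q$ on $\mathcal C_{pq}$. Statement 2 holds because $\widehat\omega_{pq}$ maps paths ending at $p$ to combinations of paths ending at $q$, and conversely. Statement 3 follows as in (iv). ∎

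## References

Theorem numbers for Lenczewski's papers refer to the arXiv versions.

[AGZ] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[BBvH] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, *Invent. Math.* 234 (2023), 419–487.

[BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.

[D] K. Dykema, On certain free product factors via an extended matrix model, *J. Funct. Anal.* 112 (1993), 31–60.

[FS] O. N. Feldheim and S. Sodin, A universality result for the smallest eigenvalues of certain sample covariance matrices, *Geom. Funct. Anal.* 20 (2010), 88–123.

[HO] A. Hora and N. Obata, *Quantum Probability and Spectral Analysis of Graphs*, Springer, 2007.

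[JP] C. Jones and L. Pesenti, Fourier analysis of iterative algorithms, arXiv:2404.07881.

[L1] R. Lenczewski, Matricially free random variables, arXiv:0812.0488.

[L2] R. Lenczewski, Asymptotic properties of random matrices and pseudomatrices, arXiv:1001.0667.

[L3] R. Lenczewski, Limit distributions of random matrices, arXiv:1208.3586.

[L4] R. Lenczewski, Limit distributions of Gaussian block ensembles, arXiv:1502.01873.

[S] D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, *Int. Math. Res. Notices* (1996), no. 20, 1013–1025.

[V] D. Voiculescu, Limit laws for random matrices and free products, *Invent. Math.* 104 (1991), 201–220.

[W] E. Wigner, On the distribution of the roots of certain symmetric matrices, *Ann. of Math.* 67 (1958), 325–327.
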